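\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\qform}[1]{{\langle{#1}\rangle}}
\newcommand{\pform}[1]{{\langle\!\langle{#1}\rangle\!\rangle}}
\newcommand{\Fs}{F_{\mathrm{sep}}}

\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\title[Unitary involutions of degree $4$]{A short proof of the classification of unitary involutions of degree $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

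\begin{abstract}
Barry, Masquelein and Qu\'eguiner-Mathieu proved that their relative Arason invariant classifies unitary involutions on algebras of degree $4$, up to conjugation by the non-trivial automorphism of the center. We give a short proof in which degree $3$ invariants are computed only for ordinary quadratic forms. The descent from a splitting field rests on the fact that a polynomial of odd degree has an irreducible factor of odd degree. One further cocycle computation removes the ambiguity due to conjugation: in degree $4$, the invariant vanishes if and only if the two involutions are isomorphic.
\end{abstract}

\maketitle

\section{Introduction and notations}

Two quadratic forms of dimension $6$ that agree modulo the cube of the fundamental ideal are isometric as soon as the Arason invariant of their difference vanishes. The Rost invariant~\cite{GMS} allows one to ask for similar statements about involutions. For unitary involutions on split algebras of degree $4$, an isotropy criterion of this kind is due to Merkurjev~\cite[\S 4]{Me}. Barry, Masquelein and Qu\'eguiner-Mathieu~\cite{BMQ} attach an invariant $e_3^{\tau_0}(\tau)$ to any two unitary involutions of an algebra $B$ with isomorphic discriminant algebras. Their classification theorem~\cite[Thm.~6.1]{BMQ} says that, in degree $4$, its vanishing forces $(B,\tau)$ to be isomorphic to $(B,\tau_0)$ or to its conjugate.

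Their proof passes to hermitian forms of orthogonal type by means of ${\sf A}_3\equiv{\sf D}_3$, and then draws on the theory of Arason invariants of such forms. It needs the invariant of Bayer-Fluckiger and Parimala~\cite{BP}, its additivity, and the comparison between its relative and absolute versions. It also needs two results of Qu\'eguiner-Mathieu and Tignol: a formula for forms with a rank $2$ factor~\cite[Prop.~2.6]{QT12}, which comes from the classification of invariants of quasi-trivial tori, and the hyperbolicity criterion in degree $12$~\cite[Thm.~4.1]{QT12}.

The proof given in \S\ref{main.section} uses none of this theory. From~\cite{BMQ} we keep the passage to type ${\sf D}_3$ and the choice of a similarity factor. We then split the discriminant algebra before computing anything, so that only a short calculation in the Witt ring of a field remains. To return to the base field, we prove in \S\ref{parity.section}, from first principles, that a quaternionic skew-hermitian form which is hyperbolic over every splitting field is hyperbolic. The point is that an anisotropic counterexample $h$ would satisfy an identity
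\[h\bigl(v(t),v(t)\bigr)=f(t)\,(ti+j).\]
The left side has even degree, so $f$ has odd degree, and $h$ becomes isotropic at a root of $f$.

The descent statement itself is due to Dejaiffe~\cite{Dej} and to Parimala, Sridharan and Suresh~\cite{PSS}, and Karpenko~\cite{Khyp} extended it to arbitrary index. Our parity argument is modelled on the classical proof of Springer's theorem. It gives an elementary form of the index $2$ case of Karpenko's isotropy theorem~\cite{Kiso}. The induction leading from isotropy to hyperbolicity is known, see for instance~\cite[proof of Thm.~2.16]{HL}, and it ends with the transfer argument of Bayer-Fluckiger and Lenstra~\cite{BL}. Degrees of polynomial vectors are also used in recent proofs of the quaternionic Springer theorem~\cite{QTSpr,Nok}; those proofs require a degree-lowering procedure, which we do not need.

Sections~\ref{parity.section} and~\ref{main.section} contain the whole proof of the theorem of~\cite{BMQ}. In \S\ref{conj.section} we go one step further, and show that the invariant is classifying in degree $4$ without any additional hypothesis, see Theorem~\ref{sharp.thm}.

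\subsection*{Notations and preliminary results}

All fields have characteristic different from $2$, as in~\cite{BMQ}, and all forms are non degenerate. Our references are~\cite{KMRT} for involutions and~\cite{Lam} for quadratic forms. We write $H^3(F)=H^3(F,\mathbb{Q}/\mathbb{Z}(2))$ and $\pform{a}=\qform{1,-a}$. The Clifford invariant on $I^2(F)$ is denoted by $e_2$, the Arason invariant $I^3(F)\to{}_2H^3(F)$ by $e_3$, and the Rost invariant by $\rho$.

Let $F'=F[X]/(X^2-\delta)$ be a quadratic \'etale $F$-algebra with non-trivial automorphism $\iota$. Let $B$ be an algebra of degree $4$ over $F'$ with two $F'/F$-unitary involutions $\tau_0$ and $\tau$, whose discriminant algebras are both isomorphic to $A$. The involutions are called isomorphic if $(B,\tau)\simeq(B,\tau_0)$ over $F'$. Equivalently, the class
\[\eta\in H^1\bigl(F,\PGU(B,\tau_0)\bigr)\]
of the triple $(B,\tau,\id_{F'})$ is trivial. The condition on discriminant algebras ensures that $\eta$ has a lift $\xi\in H^1(F,\SU(B,\tau_0))$, and the relative Arason invariant is defined in~\cite[\S 2.2]{BMQ} by
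\[e_3^{\tau_0}(\tau)=\rho(\xi)\ \in\ H^3(F)\big/\bigl(F^\times\cdot[A]+\cores_{F'/F}(F'^\times\cdot[B])\bigr),\]
for any such lift. It vanishes for isomorphic involutions, since one may then take $\xi$ trivial. When $F'\simeq F\times F$, all unitary involutions of $B$ are isomorphic and the theorems below are obvious. We therefore assume that $F'$ is a field.

Skew-hermitian forms over a quaternion algebra $Q$ are defined on right modules, with respect to the canonical involution $x\mapsto\bar x$. If a field $E$ splits $Q$, Morita equivalence turns skew-hermitian forms of rank $n$ over $Q_E$ into quadratic forms of dimension $2n$ over $E$. It respects orthogonal sums, scalar multiples, hyperbolicity and adjoint involutions.

Apart from the basic theory of forms and Galois cohomology, we rely on three classical facts.
\begin{enumerate}
\item[(I)] The algebra $A$ has degree $6$ and carries an orthogonal involution $\sigma_0$ whose Clifford algebra, with its canonical involution, is $(B,\tau_0)$. This identifies $\Spin(A,\sigma_0)\to\PGO^+(A,\sigma_0)$ with $\SU(B,\tau_0)\to\PGU(B,\tau_0)$, where $\PGO^+(A,\sigma_0)$ acts on $B$ by functoriality of the Clifford algebra. See~\cite[\S 15.D]{KMRT}.
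\item[(II)] Let $q_0$ be a $6$-dimensional quadratic form over a field $E$. If a class $\xi$ in $H^1(E,\Spin(q_0))$ maps to the class of the form $q$ in $H^1(E,\Orth(q_0))$, then $q-q_0\in I^3(E)$ and $\rho(\xi)=e_3(q-q_0)$. See~\cite[p.~437]{KMRT}.
\item[(III)] A form of dimension less than $16$ in $I^3(E)$ with trivial Arason invariant is hyperbolic. This is the Arason--Pfister Hauptsatz~\cite[X.5.1]{Lam}, combined with the equality $\ker e_3=I^4(E)$ of Merkurjev--Suslin~\cite{MS} and Rost.
\end{enumerate}

\section{Skew-hermitian forms over quaternion algebras}
\label{parity.section}

This section provides the descent step. It involves no cohomology.

\begin{prop}
\label{descent.prop}
Let $(V,h)$ be a skew-hermitian space over a quaternion $F$-algebra $Q$. If $h_E$ is hyperbolic for every field extension $E/F$ that splits $Q$, then $h$ is hyperbolic.
\end{prop}

\begin{proof}
We may assume that $Q$ is division and $V\neq0$. We argue by induction on the rank, for all base fields at once. If $h$ is isotropic, we split off a hyperbolic plane and apply the induction hypothesis to its complement. So suppose $h$ is anisotropic.

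Let $i,j$ be anticommuting generators of $Q$, with $i^2=a$ and $j^2=b$ in $F^\times$. Let $t$ be an indeterminate, and put
\[\omega=ti+j\in Q_{F(t)},\qquad K=F(t)(\theta),\quad\text{where }\theta^2=\omega^2=at^2+b.\]
The quadratic extension $K$ of $F(t)$ splits $Q$, so $V_K$ contains a non-zero totally isotropic submodule. Right multiplication by $\omega$ is a $K$-linear endomorphism of this submodule with square $\theta^2$. Hence, after changing the sign of $\theta$ if necessary, there is an isotropic vector $w\neq0$ with $w\omega=w\theta$. Write $w=u+v\theta$ with $u,v\in V_{F(t)}$. The coefficients of $\theta$ in the equations $w\omega=w\theta$ and $h(w,w)=0$ give
\[u=v\omega\qquad\text{and}\qquad 0=h(v\omega,v)+h(v,v\omega)=-\omega\,h(v,v)+h(v,v)\,\omega.\]
Thus $v\neq0$, and the pure quaternion $h(v,v)$ commutes with $\omega$, so it lies in $F(t)\,\omega$. Scale $v$ so that its coordinates in an $F$-basis of $V$ are polynomials without common factor. Then
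\begin{equation}
\label{parity.eq}
h(v,v)=f\cdot(ti+j)\quad\text{for some }f\in F[t].
\end{equation}

If $v$ has leading term $v_dt^d$, then $h(v,v)$ has leading term $h(v_d,v_d)t^{2d}$, because $h$ is anisotropic. Therefore $f$ has degree $2d-1$, and it has an irreducible factor $p$ of odd degree $2m+1$. Let $L=F[t]/(p)$. The image of $v$ in $V_L$ is non-zero, and it is isotropic by~\eqref{parity.eq}. Since $Q_L$ is division and $h_L$ inherits the hypothesis on $h$, the isotropic case shows that $h_L$ is hyperbolic.

Finally, define a linear form $s\colon L\to F$ by $s(1)=1$ and $s(t)=\dots=s(t^{2m})=0$. The bilinear form $s(xy)$ on $L$ is $\qform{1}\perp m\mathbb{H}$, since $t,\dots,t^m$ span a totally isotropic subspace orthogonal to $1$. So $(\id_Q\otimes s)\circ h_L\simeq(\qform{1}\perp m\mathbb{H})\otimes h$ is Witt equivalent to $h$. This form is hyperbolic because $h_L$ is, and the proof is complete.
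\end{proof}

\section{The classification theorem in degree $4$}
\label{main.section}

We can now prove the theorem of Barry, Masquelein and Qu\'eguiner-Mathieu.

\begin{thm}[{\cite[Thm.~6.1]{BMQ}}]
\label{main.thm}
Let $\tau_0$ and $\tau$ be $F'/F$-unitary involutions with isomorphic discriminant algebras on an algebra $B$ of degree $4$.
\begin{enumerate}
\item[(a)] If $e_3^{\tau_0}(\tau)=0$, then $(B,\tau)\simeq(B,\tau_0)$ over $F$. In other words, $(B,\tau)$ is isomorphic over $F'$ to one of $(B,\tau_0)$ and $({}^\iota B,{}^\iota\tau_0)$.
\item[(b)] Suppose that $B\not\simeq{}^\iota B$, or that $(B,\tau_0)\simeq({}^\iota B,{}^\iota\tau_0)$, over $F'$. Then $\tau$ is isomorphic to $\tau_0$ if and only if $e_3^{\tau_0}(\tau)=0$.
\end{enumerate}
\end{thm}

\begin{remark}
Some input of the nature of (III) is unavoidable. Indeed, for $B$ split and $\tau_0$ hyperbolic, the theorem already says that a $3$-fold Pfister form $\pform{\delta,a,b}$ with trivial Arason invariant is hyperbolic.
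\end{remark}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
As $A$ has degree $6$ and exponent at most $2$, we have $(A,\sigma_0)=(M_3(Q),\ad_{h_0})$ for a quaternion algebra $Q$, possibly split, and a skew-hermitian form $h_0$ of rank $3$. By (I), a lift $\xi$ of $\eta$ is a class in $H^1(F,\Spin(h_0))$. Its image in $H^1(F,\Orth(h_0))$ is a skew-hermitian form $h$ of rank $3$. Since $\ad_h$ is the twist of $\sigma_0$ by $\eta$, its Clifford algebra is the twist of $(B,\tau_0)$ by $\eta$, namely $(B,\tau)$.

Assume $e_3^{\tau_0}(\tau)=0$, and write
\[\rho(\xi)=(x)\cdot[A]+\cores_{F'/F}\bigl((z)\cdot[B]\bigr)\quad\text{with }x\in F^\times,\ z\in F'^\times.\]
We claim that
\begin{equation}
\label{similar.eq}
h\simeq\qform{\lambda}h_0,\quad\text{where }\lambda=N_{F'/F}(z).
\end{equation}

Let $E/F$ be a field extension that splits $Q$, and put $E'=E\otimes_FF'$. Let $q$ and $q_0$ be the $6$-dimensional quadratic forms over $E$ corresponding to $h$ and $h_0$. Since $[A_E]=0$, fact (II) gives
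\[e_3(q-q_0)=\rho(\xi)_E=\cores_{E'/E}\bigl((z)\cdot[B_E]\bigr).\]
The even Clifford algebra of $q_0$ is $B_E$, with center $E'$. Hence $q_0$ has discriminant $\delta$, the Witt class $\varphi=q_0-\pform{\delta}$ lies in $I^2(E)$, and $e_2(\varphi)_{E'}=[B_E]$. (If $E'\simeq E\times E$, this is read componentwise.) Moreover $\pform{\lambda}\pform{\delta}=0$, because $\lambda$ is a norm. So $\pform{\lambda}q_0=\pform{\lambda}\varphi$ lies in $I^3(E)$, and the projection formula yields
\[e_3\bigl(\pform{\lambda}q_0\bigr)=(\lambda)\cdot e_2(\varphi)=\cores_{E'/E}\bigl((z)\cdot[B_E]\bigr)=e_3(q-q_0).\]
The $12$-dimensional form $q\perp\qform{-\lambda}q_0$ has Witt class $(q-q_0)+\pform{\lambda}q_0$. It therefore lies in $I^3(E)$ and has trivial Arason invariant, so it is hyperbolic by (III). As this holds for every $E$, Proposition~\ref{descent.prop} shows that $h\perp\qform{-\lambda}h_0$ is hyperbolic, and~\eqref{similar.eq} follows by Witt cancellation.

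By~\eqref{similar.eq}, the involutions $\ad_h$ and $\sigma_0$ are isomorphic. Taking Clifford algebras, we obtain (a). In the situation of (b), the second alternative in (a) is either impossible or equivalent to the first. Since isomorphic involutions have trivial relative invariant, (b) follows.
\end{proof}

\section{Removing the conjugation}
\label{conj.section}

The hypothesis in Theorem~\ref{main.thm}(b) does not always hold, see~\cite{QTout}. The aim of this section is to show that the conclusion does.

\begin{thm}
\label{sharp.thm}
Two $F'/F$-unitary involutions $\tau_0$ and $\tau$ with isomorphic discriminant algebras on an algebra of degree $4$ are isomorphic if and only if $e_3^{\tau_0}(\tau)=0$.
\end{thm}

The conjugation appeared above because we passed from $\Orth^+(h_0)$ to $\Orth(h_0)$. The next lemma recovers what was lost. It can be read off from the work of Garibaldi, Tignol and Wadsworth~\cite{GTW}; we include a direct proof.

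\begin{lem}
\label{orientation.lem}
Let $h_0$ be a skew-hermitian form of rank $3$ over a quaternion algebra $Q$. If $\zeta\in H^1(F,\Orth^+(h_0))$ lifts to $H^1(F,\Spin(h_0))$ and has trivial image in $H^1(F,\Orth(h_0))$, then $\zeta$ is trivial.
\end{lem}

\begin{proof}
Suppose $\zeta$ is non-trivial. By the exact sequence
\[1\to\Orth^+(h_0)\to\Orth(h_0)\to\mu_2\to1,\]
it is represented by the cocycle $\gamma\mapsto g^{-1}\gamma(g)$, for any improper isometry $g$ over $\Fs$. If $Q$ were split, we could take for $g$ a reflection defined over $F$. So $Q$ is division.

Write $h_0=\qform{i}\perp h_1$ with $i$ a pure quaternion, and pick a pure quaternion $j\neq0$ anticommuting with $i$. Then $Q=(a,b)$, where $a=i^2$ and $b=j^2$. Let $T$ be the norm one torus of $F(i)$, embedded in $\Orth^+(h_0)$ by $y\mapsto\diag(y,1,1)$. For $c\in F^\times$ and $\gamma\in\Gal(\Fs/F)$, define $\chi_c(\gamma)\in\{0,1\}$ by $\gamma(\sqrt c)=(-1)^{\chi_c(\gamma)}\sqrt c$. The isometry $g=\diag(j/\sqrt b,1,1)$ has reduced norm $-1$, so $\zeta$ comes from the cocycle $(-1)^{\chi_b}$ with values in $T$.

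Over $\Fs$, the group $T$ is the rotation group of a plane, and its preimage in $\Spin(h_0)$ is the spin group of that plane, a torus of dimension $1$. The double cover of $T$ induced by $\Spin(h_0)$ is therefore isomorphic over $F$ to the squaring map $T\to T$. The element $r=i/\sqrt{-a}\in T(\Fs)$ satisfies $r^2=-1$ and $\gamma(r)=(-1)^{\chi_{-a}(\gamma)}r$. Thus $r^{\chi_b}$ lifts our cocycle, and its coboundary is
\[(\gamma,\gamma')\mapsto(-1)^{\chi_{-a}(\gamma)\chi_b(\gamma')+\chi_b(\gamma)\chi_b(\gamma')}.\]
So the obstruction in $H^2(F,\mu_2)$ to lifting $\zeta$ is $(-a,b)+(b,b)=(a,b)=[Q]\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp.thm}]
Assume $e_3^{\tau_0}(\tau)=0$, and keep the notations of the proof of Theorem~\ref{main.thm}. The center $Z$ of $\Spin(h_0)=\SU(B,\tau_0)$ maps onto the center $\mu_2$ of $\Orth^+(h_0)$. Over $F'$, this is the squaring map $\mu_4\to\mu_2$. View $z$ as an element of $H^1(F',Z)=F'^\times/F'^{\times4}$, and let $\kappa\in H^1(F,Z)$ be its corestriction. The image of $\kappa$ in $H^1(F,\mu_2)$ is $(N_{F'/F}(z))=(\lambda)$, which acts on $H^1(F,\Orth(h_0))$ by multiplying forms by $\lambda$.

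Hence $\kappa\cdot\xi$ is a lift of $\eta$ whose associated form is $\qform{\lambda}h$, and this form is isometric to $h_0$ by~\eqref{similar.eq}. By Lemma~\ref{orientation.lem}, the image of $\kappa\cdot\xi$ in $H^1(F,\Orth^+(h_0))$ is trivial. So is its further image $\eta$ in $H^1(F,\PGO^+(h_0))=H^1(F,\PGU(B,\tau_0))$, which means that $\tau$ and $\tau_0$ are isomorphic. The converse was observed with the definition of the invariant.
\end{proof}

\end{document}
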